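# Gevrey‑2 stability of Hartmann layers in every dimension, and the damping threshold for the magnetic Prandtl model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Xu and Yang proved global well-posedness of the Prandtl–Hartmann model for small Gevrey‑2 data with zero outer flow. We prove global Gevrey‑2 stability of the Hartmann layer for every constant outer flow, in every dimension, with decay $e^{-t}$. The result extends to arbitrarily large non-monotone shear flows. For zero outer flow we show that the admissible size of the data is logarithmic in the damping coefficient $\kappa$; for analytic data it is exactly of order $1/|\log\kappa|$. Without damping, arbitrarily small analytic data can blow up, and $\exp(c/\varepsilon)$ is the sharp form of the guaranteed lifespan.

## 1. Introduction and results

Let $x\in\mathbb R^d$ with $d\ge1$, let $y>0$, and write $Ig=\int_0^y g\,dy'$. The operators $\nabla$ and $\operatorname{div}$ act in $x$. For a constant outer flow $U\in\mathbb R^d$ and $\kappa\ge0$, the model of Gérard-Varet and Prestipino [GP] is
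$$
\begin{gathered}
\partial_tu+u\cdot\nabla u+v\,\partial_yu-\partial_y^2u+\kappa(u-U)=0,\qquad v=-I\operatorname{div}u,\\
u|_{y=0}=0,\qquad u|_{y\to\infty}=U .
\end{gathered}\tag{1}
$$
The case $\kappa=0$ is the Prandtl system. For $\kappa=1$, the *Hartmann layer* $u^H=U(1-e^{-y})$ is a steady solution.

### Previous results

* Li–Xu–Yang [LXY] treat $\kappa=1$, $U=0$ and $d\le2$. Small Gevrey‑2 data, with weight $(1+y)^{\ell+j}$ on $\partial_y^ju_0$ for $j\le3$ and some $\ell>1/2$, give global solutions that decay like $e^{-t/4}$. For a fixed profile and small $\kappa$, rescaling this theorem allows amplitudes $O(\kappa^{9/4})$.
* For $U\ne0$, stability of $u^H$ is known when $d=1$. It is due to Xie–Yang [XY] in analytic spaces and to Chen–Ren–Wang–Zhang [CRWZ] in Sobolev spaces; see also [GLY]. These proofs use a two-dimensional cancellation. When $d=2$, shear flows whose direction varies with $y$ are linearly ill-posed for the Prandtl system in Sobolev spaces [LWY]. I know of no global stability result for $u^H$ with $U\ne0$ and $d\ge2$.
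* For $\kappa=0$ and data of size $\varepsilon$, Ignatova–Vicol [IV] obtained the lifespan $\exp(\varepsilon^{-1}/\log\varepsilon^{-1})$ for analytic data and $d=1$, also near an error-function profile. See [LZ] for $d=2$. For Gevrey‑2 data and $d=2$, Pan–Xu [PX] obtained $c_N\varepsilon^{-N}$ for every $N$. The blow-up results [EE, KVW] concern large data. The papers [PZ, WWZ] are discussed after Corollary 4.

### New results

Fix $\theta\in[\frac12,1]$; the Gevrey index is $1/\theta$. Put $\langle\xi\rangle=1+|\xi|$. For a weight $\omega(y)$, set
$$
\|g\|_{G^k_r}=\|\langle D_x\rangle^ke^{r\langle D_x\rangle^\theta}g\|_{L^2_x},\qquad
\|g\|_{X(\omega,r)}=\sum_{j\le3}\|\omega\,\partial_y^jg\|_{L^2_yG^0_r}.
$$
Call $g$ *compatible* if $g=\partial_y^2g=0$ at $y=0$.

Uniqueness below holds in the following class, where $\bar u$ is the reference flow ($\bar u=0$ in Theorem 2). On each compact time interval, $u-\bar u$ is bounded in $X((1+y)^\ell,r)$ with $\theta=\frac12$, for some $r>0$ and $\ell>\frac12$.

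**Theorem 1 (arbitrary outer flow and shear).** *Let $\kappa=1$, $\ell>\frac12$ and $\omega=(1+y)^\ell$. There is $C_*=C_*(d,\ell,\theta)$ with the following property. Take any $U\in\mathbb R^d$ and any compatible $s_0:\mathbb R_+\to\mathbb R^d$ with $[s_0]:=\sum_{j\le3}\|\omega\partial_y^js_0\|_{L^2}<\infty$. Define the shear solution*
$$\bar u=u^H+s,\qquad s(t)=e^{-t}e^{t\partial_y^2}s_0,$$
*using the Dirichlet heat semigroup. Let $\rho'>0$ and $\rho>\rho'+C_*[s_0]^\theta$.*

*Then there are $\varepsilon_0,C>0$ such that, for every compatible $w_{\rm in}$ with $\varepsilon:=\|w_{\rm in}\|_{X(\omega,\rho)}\le\varepsilon_0$, problem (1) with datum $\bar u(0)+w_{\rm in}$ has a unique global solution, and*
$$
\|(u-\bar u)(t)\|_{X(\omega,\rho')}\le C\varepsilon e^{-3t/4},\qquad
\|(u-\bar u)(t)\|_{L^2_yG^0_{\rho'}}\le C\varepsilon e^{-t}.
$$

For $s_0=0$ and $\theta=\frac12$, this is Gevrey‑2 stability of every Hartmann layer, for any radii $\rho>\rho'>0$. The setting of [LXY] is the subcase $U=0$, $d\le2$. The shear solutions themselves show that convergence to $u^H$ cannot in general have an exponent larger than $1$.

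A Gevrey space of index below $2$ embeds in the Gevrey‑2 space of every radius. Hence every such shear flow, however large, is stable under small perturbations of Gevrey index below $2$, with no condition on their radius.

**Theorem 2 (weak or no damping).** *Let $U=0$ and $\rho>\rho'>0$. There are $c,C>0$, depending only on $d,\theta,\rho,\rho'$, with the following property. Let $0\le\kappa\le1$ and $0<T\le\infty$, with $\min\{T,1/\kappa\}<\infty$. If $u_0$ is compatible and*
$$
\varepsilon:=\|u_0\|_{X(e^{y^2/8},\rho)}\le c\,\big[\log\big(e+\min\{T,1/\kappa\}\big)\big]^{-1/\theta},
$$
*then (1) has a unique solution on $[0,T)$, and*
$$
\sum_{j\le3}(1+t)^{j/2}\big\|e^{\frac{y^2}{8(1+t)}}\partial_y^ju(t)\big\|_{L^2_yG^0_{\rho'}}\le C\varepsilon\,e^{-\kappa t}(1+t)^{-3/4}.
$$

**Theorem 3 (small data blow up).** *Let $U=0$. Suppose that $g(0,y)=0$ and that $\nabla g(0,y)$ is symmetric for all $y$. Suppose that $a_0=-\operatorname{div}g(0,\cdot)$ satisfies $ya_0\in L^1$ and $\int_0^\infty ya_0\,dy>0$. Then there is $C=C(g,d)$ with the following property.*

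*Let $\kappa\ge0$ and $0<\varepsilon\le1$, and let $u$ solve (1) on $[0,T)$ with datum $\varepsilon g$. Assume that $(1+y)^\ell\partial_y^ju\in L^\infty_{\rm loc}([0,T);L^2_yH^{d+3}_x)$ for $j\le3$ and some $\ell>\frac12$. Then*
$$\min\{T,1/\kappa\}\le e^{C/\varepsilon}.$$

For example,
$$g=-x\,e^{-|x|^2}(y^3-y)e^{-y^2}\tag{2}$$
satisfies these hypotheses, is compatible, and lies in every space $X(e^{y^2/8},\rho)$. Theorems 2 and 3 therefore give the following.

**Corollary 4.** *Let $U=0$. Let $\varepsilon_*(\kappa)$ be the supremum of those $\varepsilon$ for which all compatible data of norm at most $\varepsilon$ in $X(e^{y^2/8},\rho)$ give global solutions. For $\kappa=0$, let $T_*(\varepsilon)$ be the infimum of the lifespans of such data. For small $\kappa>0$ and small $\varepsilon>0$,*
$$
c|\log\kappa|^{-1/\theta}\le\varepsilon_*(\kappa)\le C|\log\kappa|^{-1},\qquad
e^{c\varepsilon^{-\theta}}\le T_*(\varepsilon)\le e^{C/\varepsilon}.
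$$

The bounds match for analytic data. For $\theta<1$, I do not determine the exact powers.

**Relation to [PZ, WWZ].** Theorem 1.1 of each of these papers (in the arXiv versions) asserts global existence for $d=1$, $\kappa=0$ and small data with $\int_0^\infty u_0\,dy=0$. The profile (2) has zero mean, so Theorem 3 is incompatible with those statements as written.

Their proofs use $\int_0^\infty u\,dy=0$ at all times, which [PZ] derives by taking $v=0$ at $y=\infty$. That condition is not part of (1), and zero mean is not propagated:
$$\partial_t\int_0^\infty u\,dy=-u_y|_{y=0}-\partial_x\int_0^\infty u^2\,dy.$$
There is also a quick independent check. For $u$ odd in $x$, the function $a=-u_x|_{x=0}$ satisfies $\frac d{dt}\int ya=2\int ya^2+\frac12(\int a)^2\ge0$. The decay asserted in those papers would force $\int ya\to0$, which is impossible for the data (2).

### Method and credit

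We reduce the linearized equation exactly to a system for two unknowns. This reduction refines the auxiliary functions of Dietert–Gérard-Varet [DG] and Li–Masmoudi–Yang [LMY]. We add a drift to the auxiliary equation, which removes the large, non-decaying Hartmann profile from the coupling. This works because $u^H_{yy}+u^H_y=0$, an identity also exploited in [XY].

The linear estimate loses finitely many tangential derivatives. We recover them by Kolmogorov's Newton scheme with shrinking radius; compare the Nash–Moser approach of [AWXY]. The Gaussian weight follows [IV, PZ]. The blow-up proof combines the restriction to an axis from [EE] with the test-function method of Ikeda–Sobajima [IS] for critical Fujita problems.

## 2. Preliminaries

We prove Theorems 1 and 2 together, as cases (H) and (P).

| | $\beta$ | $L(t)$ | $\gamma(t)$ | $\phi(t,y)$ |
|---|---|---|---|---|
| (H): $\kappa=1$, $T=\infty$ | $1$ | $1$ | $e^{-3t/4}$ | $e^{3t/4}\big(1+\frac{y}{20\ell}\big)^\ell$ |
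| (P): $U=0$, $s=\bar u=0$ | $0$ | $\sqrt{1+t}$ | $e^{-\kappa t}$ | $e^{\kappa t}L^{3/2}e^{y^2/(8L^2)}$ |

Put
$$\mu=\gamma L^{-2},\qquad S=1+\int_0^T\gamma^{1/2}L^{-2}\,dt .$$
Then $S=11/3$ in (H), and $S\le C\log(e+\min\{T,1/\kappa\})$ in (P). Since $\gamma\le1$, both $\int_0^T\mu$ and $\int_0^T\gamma^\theta L^{-2}$ are at most $S$. **In case (P), no constant depends on $\kappa$ or $T$.**

For a nonincreasing radius $r=r(t)\in(0,\rho]$, write
$$
|g|_k=\|\phi g\|_{L^2_yG^k_r},\qquad \|g\|_{j,k}=\sum_{i\le j}L^i|\partial_y^ig|_k ,
$$
and let $(\cdot,\cdot)_k$ be the inner product of $|\cdot|_k$.

For functions independent of $x$, replace the $G^k_r$ norm by the absolute value. Odd reflection and the heat kernel give $\sup_t\|s\|_3\le C_\ell[s_0]$. Indeed, in (H) we have $\phi(t,y)\le\phi(t,y')e^{|y-y'|/20}$, and the integral of the heat kernel against $e^{|y|/20}$ is at most $2e^{t/400}$.

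**Lemma 5.** *For $k\ge0$, $0\le r\le\rho$ and real $a,g$,*
$$\|ag\|_{G^k_r}\le C_d\|a\|_{G^{k+d}_r}\|g\|_{G^k_r},\tag{3}$$
$$|(a\cdot\nabla g,g)_{G^k_r}|\le C\|a\|_{G_r^{k+d+2}}\|g\|^2_{G_r^{k+\theta/2}}.\tag{4}$$

*Proof.* The symbol $A(\xi)=\langle\xi\rangle^ke^{r\langle\xi\rangle^\theta}$ satisfies $1\le A(\xi)\le A(\xi-\zeta)A(\zeta)$. Young's convolution inequality and $\langle\xi\rangle^{-d}\in L^2$ give (3).

Let $n=\min\{\langle\xi\rangle,\langle\zeta\rangle\}$. The mean value theorem gives
$$|A(\xi)-A(\zeta)|\le(k+r)\,n^{\theta-1}|\xi-\zeta|\,A(\xi-\zeta)A(\zeta).$$
Since $|\zeta|\le n\langle\xi-\zeta\rangle$, we obtain
$$
|A(\xi)-A(\zeta)|\,|\zeta|\le(k+r)\langle\xi-\zeta\rangle^2A(\xi-\zeta)\,A(\zeta)\langle\xi\rangle^{\theta/2}\langle\zeta\rangle^{\theta/2}.
$$
This bounds the commutator term $([A(D),a]\cdot\nabla g,A(D)g)$. The remaining term is $-\frac12\int\operatorname{div}a\,|A(D)g|^2$. ∎

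The inequality $\|g\|_{L^\infty_y}^2\le2\|g\|_{L^2_y}\|g_y\|_{L^2_y}$ and the bound $\|\phi^{-1}\|_{L^2_y}\le CL\mu$ give
$$
\|g\|_{L^\infty_yG^k_r}\le C\mu\|g\|_{1,k},\qquad \|Ig\|_{L^\infty_yG^k_r}\le CL\mu|g|_k .\tag{5}
$$
Let $B(a,g)=a\cdot\nabla g-(I\operatorname{div}a)g_y$. By (3), (5) and the Leibniz rule, for $0\le j\le2$,
$$
\|B(a,g)\|_{j,k}+\|B(g,a)\|_{j,k}\le C\mu\|a\|_{3,k+d+1}\big(\|g\|_{j,k+1}+\|g\|_{j+1,k}\big).\tag{6}
$$
This also holds for $a=s$. For $a=u^H$ it holds with $C|U|$ in place of $C\mu\|a\|_{3,k+d+1}$. Note that $B(a,g)$ vanishes at $y=0$ whenever $a$ does.

We next record the weighted heat estimates, omitting the index $k$. Put $\psi=\phi_y/\phi$ and
$$
\mathcal D(g)=|g_y+\psi g|^2+|\psi g|^2,\qquad \mathcal Q(g)=\big(\mathcal D(g)-L^{-2}|g|^2\big)_+ .
$$
Both $|g_y|^2$ and $|g_y+2\psi g|^2$ are at most $2\mathcal D(g)$. For constant $r$,
$$
(g_t,g)+(g_y,g_y+2\psi g)=\tfrac12\tfrac d{dt}|g|^2+\mathcal D(g)-(Vg,g),\qquad V=\phi_t/\phi+2\psi^2 .\tag{7}
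$$
In (P), $V=\kappa+\frac34L^{-2}$. In (H), $0<\psi\le\frac1{20}$ and $V\le0.755$. A decreasing radius adds $|r'|\,|g|^2_{k+\theta/2}$ to the right side of (7), and likewise to (8) and (9) below.

**Lemma 6.** *If $g|_{y=0}=0$, or if we are in case (H) and $(g_y-g)|_{y=0}=0$, then*
$$(g_t-g_{yy}+\kappa g,g)\ge\tfrac12\tfrac d{dt}|g|^2+\mathcal Q(g)+\tfrac\beta5|g|^2.\tag{8}$$
*If $(g_y-2\beta g)|_{y=0}=0$, then*
$$(g_t-g_{yy}+2\beta g_y,g)\ge\tfrac12\tfrac d{dt}|g|^2+\mathcal Q(g)-\nu|g|^2,\tag{9}$$
*where $\nu=0.855$ in (H) and $\nu=\kappa+\frac12L^{-2}$ in (P).*

*Proof.* Integration by parts gives the following, with boundary products taken in $G^k_r$:
$$
(-g_{yy},g)=(g_y,g_y+2\psi g)+\phi^2gg_y|_{y=0},\qquad
2(g_y,g)=-\phi^2g^2|_{y=0}-2(\psi g,g).
$$
In each case the total boundary term is nonnegative. Together with (7), this proves the lemma in (H).

In (P), $\mathcal D(g)$ is the quadratic form of the harmonic oscillator $-\partial_y^2+(y/4L^2)^2$ evaluated at $\phi g$. Hence $\mathcal D(g)\ge\frac14L^{-2}|g|^2$ always, and $\mathcal D(g)\ge\frac34L^{-2}|g|^2$ if $g|_{y=0}=0$. Now use (7). ∎

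## 3. The linearized equation

Let $u$ vanish at $y=0$. It need not solve (1). Put $v=-I\operatorname{div}u$ and
$$
P=\partial_t+u\cdot\nabla+v\partial_y-\partial_y^2,\qquad E=\mathcal E(u)=Pu+\kappa(u-U),
$$
$$
\mathcal L_uw=(P+\kappa)w+w\cdot\nabla u-(I\operatorname{div}w)u_y .
$$
Then
$$\mathcal E(u+w)=\mathcal E(u)+\mathcal L_uw+B(w,w).\tag{10}$$

### 3.1 An exact reduction

**Lemma 7.** *Let $\beta$ be any constant. Given a vector field $\lambda$ and a scalar $h$, put*
$$f=Ih,\qquad w=\lambda+fu_y,\qquad \mathcal R=Pf+2\beta h+f\operatorname{div}u-I\operatorname{div}w.$$
*Then*
$$
\mathcal L_uw=(P+\kappa)\lambda+\lambda\cdot\nabla u-2h(u_{yy}+\beta u_y)+fE_y+\mathcal Ru_y,
$$
$$
\mathcal R_y=Ph+2\beta h_y-\operatorname{div}\lambda,\qquad \mathcal R|_{y=0}=(2\beta h-h_y)|_{y=0}.
$$

*Proof.* Differentiating $E$ gives $(P+\kappa)u_y=E_y-u_y\cdot\nabla u+(\operatorname{div}u)u_y$. Insert this in
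$$(P+\kappa)(fu_y)=(Pf)u_y+f(P+\kappa)u_y-2hu_{yy}.$$
The term $-fu_y\cdot\nabla u$ cancels the corresponding part of $w\cdot\nabla u$, and the first identity follows. For the second, use
$$
\partial_yPf=Ph+u_y\cdot\nabla f-h\operatorname{div}u,\qquad
\operatorname{div}w=\operatorname{div}\lambda+u_y\cdot\nabla f+f\operatorname{div}u_y .
$$
The third follows from $f=v=0$ at $y=0$. ∎

Consequently, $w=\lambda+u_yIh$ solves $\mathcal L_uw=F$, $w|_{y=0}=0$, $w(0)=w_{\rm in}$, provided that
$$
\begin{cases}
(P+\kappa)\lambda+\lambda\cdot\nabla u=F+2h(u_{yy}+\beta u_y)-E_y\,Ih,\\
Ph+2\beta h_y=\operatorname{div}\lambda,\\
\lambda|_{y=0}=0,\qquad (h_y-2\beta h)|_{y=0}=0,\qquad(\lambda,h)|_{t=0}=(w_{\rm in},0).
\end{cases}\tag{11}
$$

### 3.2 Linearization at the Hartmann layer

**Lemma 8.** *In case (H), let $w$ be an energy solution of $\mathcal L_{u^H}w=F$, $w|_{y=0}=0$, $w(0)=w_{\rm in}$. Then*
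$$|w(t)|_k\le C\Big(|w_{\rm in}|_{k+1}+\sup_{\tau\le t}|F(\tau)|_{k+1}\Big).\tag{12}$$
*For constant $r$, we also have*
$$e^t\|w(t)\|_{L^2_yG^k_r}\le C\Big(\|w_{\rm in}\|_{L^2_yG^{k+1}_r}+\int_0^te^\tau\|F\|_{L^2_yG^{k+1}_r}\,d\tau\Big).\tag{13}$$

*Proof.* Here $E=0$ and $u^H_{yy}+u^H_y=0$. Put $h=e^yg$ and $P_0=\partial_t+u^H\cdot\nabla-\partial_y^2+1$. System (11) becomes
$$
P_0\lambda=F,\qquad P_0g=e^{-y}\operatorname{div}\lambda,\qquad \lambda|_{y=0}=0,\qquad(g_y-g)|_{y=0}=0 .
$$
Solve these two equations successively at each frequency $\xi$. At fixed $\xi$, the operator $\mathcal L_{u^H}$ is a bounded perturbation of the heat operator on $L^2_y$. Its solutions are therefore unique, and
$$w=\lambda+U\int_0^ye^{-(y-y')}g(y')\,dy'.$$
This integral operator is bounded on $L^2_y$, with or without the weight $\phi$. The transport term $u^H\cdot\nabla$ is skew-adjoint. Applying (8) first to $\lambda$ and then to $g$ proves (12).

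For (13), put $\tilde\lambda=e^t\lambda$ and $\tilde g=e^tg$. The unweighted energy estimate bounds $\tilde\lambda$ in $L^\infty_tL^2_yG^{k+1}_r$, and $\tilde\lambda_y$ in $L^2_tL^2_yG^{k+1}_r$, by the right side of (13). With norms taken in $L^2_yG_r^k$,
$$
\tfrac12\tfrac d{dt}\|\tilde g\|^2+\|\tilde g_y\|^2+\|\tilde g|_{y=0}\|_{G^k_r}^2\le\|e^{-y/2}\operatorname{div}\tilde\lambda\|\,\|e^{-y/2}\tilde g\| .
$$
The bound $|q(y)|\le|q(0)|+\sqrt y\,\|q_y\|_{L^2}$ implies $\|e^{-y/2}q\|_{L^2}\le|q(0)|+\|q_y\|_{L^2}$. Applying this to both factors gives $\frac d{dt}\|\tilde g\|^2\le C\|\operatorname{div}\tilde\lambda_y\|^2$, and (13) follows. ∎

### 3.3 The main linear estimate

Let $m=d+20$. Fix $M>0$ such that $M\ge\sup_t\|s\|_3$ in (H), and $MS\le1$ in (P).

**Proposition 9.** *There are constants $C_1=C_1(d,\ell,\theta)$, $c_1\in(0,1]$ and $C$ with the following property. Let*
$$
r(t)=r_0-\Gamma(t),\qquad\Gamma(t)=C_1M^\theta\int_0^t\gamma^\theta L^{-2}\,d\tau,\qquad C_1M^\theta S<r_0\le\rho .
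$$
*Let $u=\bar u+z$ with $z|_{y=0}=0$, and suppose that*
$$\sup_{t<T}\big(\|z\|_{3,m}+\mu^{-1}\|\mathcal E(u)\|_{2,m}\big)\le\eta:=c_1\min\{M,1\}.\tag{14}$$
*If $w_{\rm in}$ is compatible and $F|_{y=0}=0$, then the problem $\mathcal L_uw=F$, $w|_{y=0}=0$, $w(0)=w_{\rm in}$ has a solution with*
$$
\sup_{t<T}\|w\|_{3,0}\le C\Lambda,\qquad \Lambda:=\|w_{\rm in}\|_{3,m}+S\sup_{t<T}\mu^{-1}\|F\|_{2,m},
$$
*whenever $\Lambda<\infty$. The constants do not depend on $z$ or $r_0$. In case (P) they do not depend on $M$.*

*Proof.* **Step 1: existence and a rough bound.** Let $k=16$ and $\alpha=\sqrt{M\gamma}\,L^{-2}$. For a solution of (11), put
$$
Z^2=|\lambda|_{k+1/2}^2+\alpha^2|h|_k^2,\qquad W^2=|\lambda|^2_{k+1/2+\theta/2}+\alpha^2|h|^2_{k+\theta/2}.
$$
Pair the first equation with $\lambda$ in $(\cdot,\cdot)_{k+1/2}$, and the second with $\alpha^2h$ in $(\cdot,\cdot)_k$. Apply Lemma 6. The ratio $\alpha'/\alpha$ equals $-\frac38$ in (H) and $-\frac\kappa2-L^{-2}$ in (P). In both cases,
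$$\nu+\alpha'/\alpha\le\tfrac\kappa2-\tfrac1{50}L^{-2}.\tag{15}$$

*Transport terms.* The operator $\bar u\cdot\nabla$ is skew-adjoint. By (3)–(5), the terms $z\cdot\nabla\lambda$, $z\cdot\nabla h$ and $\lambda\cdot\nabla u=\lambda\cdot\nabla z$ contribute at most $C\eta\mu W^2$. For $g=\lambda$ or $g=h$, the bound $\eta\mu L^2\le1$ gives
$$
|(vg_y,g)|\le C\eta L\mu\,|g_y|\,|g|\le\tfrac12\mathcal Q(g)+C\eta\mu|g|^2 .
$$
Choose $c_1$ so small that the total $C\eta\mu W^2$ is at most $(M\gamma)^\theta L^{-2}W^2$.

*Coupling terms.* Let $b=s+z$. The Hartmann profile drops out, so $u_{yy}+\beta u_y=b_{yy}+\beta b_y$. Put $k'=k+\frac{1-\theta}2$. By (3), (5) and (14),
$$
|2h(b_{yy}+\beta b_y)-E_yIh|_{k'}\le C_0\,(M\mu L^{-2}+M\mu^2)\,|h|_{k'}\le 2C_0\,\alpha^2|h|_{k'},
$$
where $C_0=C_0(d,\ell)$. This term and the term $\operatorname{div}\lambda$ together contribute at most
$$(2C_0+1)\,\alpha^2|h|_{k'}\,|\lambda|_{k+1/2+\theta/2}.$$
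Since $\theta\ge\frac12$, we have $k\le k'\le k+\frac\theta2$. By interpolation and Young's inequality, the last expression is at most
$$
(2C_0+1)\,\alpha\,(\alpha|h|_k)^{2-1/\theta}W^{1/\theta}\le L^{-2}\Big(\tfrac1{50}\alpha^2|h|_k^2+C_0'(M\gamma)^\theta W^2\Big),
$$
where $C_0'=C_0'(d,\ell,\theta)$.

Take $C_1=C_0'+1$. The term $|r'|W^2$ then absorbs all multiples of $W^2$. Using (15), we obtain
$$
\tfrac12(Z^2)'+\tfrac12\mathcal Q(\lambda)+\tfrac12\alpha^2\mathcal Q(h)\le\tfrac\kappa2Z^2+|F|_{k+1/2}\,Z .\tag{16}
$$
Therefore $Z\le e^{\kappa t/2}\Lambda$.

*Construction.* Project (11) onto the frequencies $|\xi|\le n$. The result is a linear parabolic system in $y$ with bounded lower-order coefficients. After conjugation by $\phi$, Lions' variational theorem solves it, with form domain given by $\mathcal D(g)+|g|^2<\infty$ and the Dirichlet condition for $\lambda$.

The projection is orthogonal and commutes with the Fourier weights, so (16) holds uniformly in $n$. A weak limit solves (11) and obeys the same bounds. Heat regularity gives $\lambda,h\in L^2_tH^2_y\cap H^1_tL^2_y$ locally in time, smoothly in $x$. Thus Lemma 7 applies.

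For $w=\lambda+u_yIh$, estimate (5) gives $|b_yIh|_k\le CM\mu|h|_k\le C\sqrt M\,Z$ and $|u_y^HIh|_k\le C|U|\,|h|_k$. Hence
$$
|w|_{16}\le Ce^{7t/8}\Lambda\ \text{ in (H)},\qquad |w|_{16}\le Ce^{\kappa t/2}\Lambda\ \text{ in (P)}.\tag{17}
$$
Also $|w_y|_{16}$ is locally square integrable in time.

**Step 2: normal derivatives.** We claim that, for $4\le k\le16$,
$$\|w(t)\|_{3,k-4}\le C\Big(\Lambda+\sup_{\tau\le t}|w(\tau)|_k\Big).\tag{18}$$
Write $w_t-w_{yy}+\kappa w=F_1$, where $F_1=F-B(u,w)-B(w,u)$. Then $F_1|_{y=0}=0$. By (6), for $j\le2$ and $0\le i\le15$,
$$L^2\|F_1\|_{j,i}\le C\big(\Lambda+\|w\|_{j,i+1}+\|w\|_{j+1,i}\big).\tag{19}$$

Extend $w$ and $F_1$ oddly in $y$, and extend $\phi$ evenly. By the boundary conditions, this preserves $H^3_y$ regularity for $w_{\rm in}$ and $H^j_y$ regularity, $j\le2$, for $F_1$. Apply (7) to $g=\partial_y^jw$ at the index $k-1-j$:
$$
\tfrac12\tfrac d{dt}|g|^2+\mathcal D(g)\le L^{-2}|g|^2+
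\begin{cases}|F_1|\,|g|,&j=0,\\ |\partial_y^{j-1}F_1|\sqrt{2\mathcal D(g)},&j=1,2,3.\end{cases}
$$
These are estimates for the constant-coefficient heat equation. By (19), at each stage $j$ the source is locally square integrable in time by the preceding stages, so they also establish the required regularity.

Put $N_j=L^{2j}|\partial_y^jw|^2_{k-1-j}$ for $j\le3$, $N_4=0$, and $\Xi=\Lambda+|w|_k$. Young's inequality and (19) give
$$L^2N_j'+\tfrac12N_{j+1}\le C\big(\Xi^2+N_0+\dots+N_j\big),\qquad 0\le j\le3 .$$
Let $\mathcal N=\sum_j\delta^jN_j$ with $\delta>0$ small and fixed. Since $N_0\le\Xi^2$, we get $L^2\mathcal N'+\mathcal N\le C\Xi^2$. This proves (18).

**Step 3: removing the growth.** In (P), estimates (17), (18) and (6) give
$$|F_1|_{11}\le|F|_{11}+CM\gamma^{1/2}L^{-2}\Lambda .$$
By (8) and $MS\le1$, it follows that $|w|_{11}\le C\Lambda$. Then (18) finishes the proof.

In (H), write $\mathcal L_{u^H}w=F_2:=F-B(b,w)-B(w,b)$. By (6),
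$$|F_2|_k\le\Lambda+Ce^{-3t/4}\|w\|_{3,k+1}.$$
Estimates (17) and (18) give $\|w\|_{3,12}\le Ce^{7t/8}\Lambda$. Thus $|F_2|_{11}\le Ce^{t/8}\Lambda$, and (12) and (18) give $\|w\|_{3,6}\le Ce^{t/8}\Lambda$. This in turn gives $|F_2|_5\le C\Lambda$. A second application of (12) and (18) yields $\|w\|_{3,0}\le C\Lambda$. ∎

## 4. Proof of Theorems 1 and 2

**Parameters.** In (H), set $C_*=\frac{11}3C_1C_\ell^\theta$. The hypothesis on $\rho$ allows us to choose $M>C_\ell[s_0]$ with $C_1M^\theta S<\rho-\rho'$.

In (P), put $w_{\rm in}=u_0$ and $M=c_2S^{-1/\theta}$. Here $c_2\in(0,1]$ is fixed with $C_1c_2^\theta<\rho-\rho'$. Then $MS\le1$.

In both cases $\Delta=\frac12(\rho-\rho'-C_1M^\theta S)$ is a fixed positive number. Put
$$r_n(t)=\rho-\Delta(1-2^{-n-1})-\Gamma(t)\ge\rho'+\Delta .$$

**Iteration.** Let $u^{(0)}=\bar u$, so that $\mathcal E(u^{(0)})=0$. Use Proposition 9 at radius $r_n$ to solve
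$$
\mathcal L_{u^{(n)}}w_n=-\mathcal E(u^{(n)}),\qquad w_0(0)=w_{\rm in},\qquad w_n(0)=0\quad(n\ge1).
$$
Set $u^{(n+1)}=u^{(n)}+w_n$. By (10), $\mathcal E(u^{(n+1)})=B(w_n,w_n)$, which vanishes at $y=0$.

Let $e_n=\sup_t\|w_n\|_{3,m+d+1}$, measured at radius $r_{n+1}$. At that radius, (6) gives
$$\mu^{-1}\|\mathcal E(u^{(n+1)})\|_{2,m}\le Ce_n^2 .$$
We have $r_n-r_{n+1}=2^{-n-2}\Delta$, and $\langle\xi\rangle^ke^{-\delta\langle\xi\rangle^\theta}\le C_k\delta^{-k/\theta}$ for $\delta>0$. So, as long as (14) holds, Proposition 9 gives
$$e_0\le C\varepsilon,\qquad e_{n+1}\le K^{n+1}S\,e_n^2,$$
with a fixed $K\ge2$.

The numbers $x_n=K^{n+2}Se_n$ satisfy $x_{n+1}\le x_n^2$. If $\varepsilon S$ is small, then $x_n\le x_0\le1$, that is, $e_n\le K^{-n}e_0$. The left side of (14) at the next step is then at most $2e_0+Ce_0^2$.

The induction therefore closes if $\varepsilon$ is at most a small multiple of $\min\{M,1/S\}$. In (H) this defines $\varepsilon_0$. In (P) it is the condition $\varepsilon\le cS^{-1/\theta}$, which follows from the hypothesis of Theorem 2.

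The series $w=\sum_nw_n$ converges, with $\sup_t\|w\|_{3,m}\le C\varepsilon$ at radius $\rho'$. The residuals tend to zero, so $u=\bar u+w$ solves (1). This proves existence, the estimate in Theorem 2, and the first estimate in Theorem 1.

**The rate $e^{-t}$.** In (H),
$$\mathcal L_{u^H}w=-B(s,w)-B(w,s)-B(w,w).$$
By (6), the right side is bounded by $C\varepsilon e^{-3t/2}$ in $L^2_yG^1_{\rho'}$. Estimate (13) now gives the second estimate in Theorem 1.

**Uniqueness.** Let $u^\pm$ be two solutions in the stated class, and take $\theta=\frac12$. Their difference is continuous in time with values in $L^2$. It therefore suffices to show that agreement at one time, say $t=0$, persists for a short time.

Put $u=\frac12(u^++u^-)$ and $w=u^+-u^-$. By (10), $\mathcal L_uw=0$ and $E=-\frac14B(w,w)$. Shrink the radius slightly to some $r_0>0$. Then, for every $k$, the functions $v$, $I\operatorname{div}w$ and $\partial_y^j(u-\bar u)$, $j\le2$, are bounded in $L^\infty_yG^k_{r_0}$. Also $E_y$ is bounded in $L^2_yG^k_{r_0}$.

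Now use the weight $e^{-y}$ in place of $\phi$, and the radius $r_0-Kt$ for $t\le r_0/(2K)$, with $K$ large. Frequency truncation and (4) give a solution of
$$Pf+f\operatorname{div}u=I\operatorname{div}w,\qquad f|_{t=0}=f|_{y=0}=0 .$$
All terms other than $(\partial_t-\partial_y^2)f$ vanish at $y=0$. As in Step 2, we get $e^{-y}f\in L^2_tH^3_y\cap H^1_tH^1_y$, with values in every $G^k_{r_0-Kt}$.

By Lemma 7 with $\beta=0$ and $\mathcal R=0$, the pair $h=f_y$, $\lambda=w-fu_y$ solves (11) with $\beta=0$, zero source and zero data. Moreover,
$$\|e^{-y}Ih\|_{L^\infty_y}\le\|e^{-y}h\|_{L^2_y}.$$
Define $Z$ and $W$ as in Step 1, now with $\alpha=1$. The same pairings, estimated by (3) and (4), give
$$\tfrac12(Z^2)'+KW^2\le CW^2,$$
with $C$ independent of $K$. For $K\ge C$ we conclude that $Z=0$, and hence $w=0$. ∎

## 5. Proof of Theorem 3

**Reduction to the axis.** Evaluate all functions at $x=0$. Put $N=(\partial_ju_i)$ and $a=-\operatorname{tr}N$, so that $v=Ia$. Let
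$$\mathcal P=\partial_t+v\partial_y-\partial_y^2+\kappa .$$
The functions $N$ and $v$ are bounded on compact time intervals.

On the axis, $\mathcal Pu+Nu=0$ with zero initial and boundary data. The $L^2_y$ energy estimate gives $u(t,0,y)=0$. Differentiating (1) in $x$ then gives $\mathcal PN+N^2=0$.

The matrix $\Omega=N-N^T$ solves $\mathcal P\Omega+N\Omega+\Omega N^T=0$ with zero data. So $N$ remains symmetric, and
$$
\mathcal Pa=\operatorname{tr}(N^2)\ge\frac{a^2}d,\qquad a|_{y=0}=0,\qquad a|_{t=0}=\varepsilon a_0 .\tag{20}
$$

**Test functions.** Let $R_1=\min\{T,1/\kappa\}$ and $p=1+\frac1{2d}$. For $0<R<R_1$, put
$$\chi=(1+y^2/R)^{-p},\qquad \varphi_R=y\,\chi\,(1-t/R)_+^2 .$$
We have $v_y=a$, $\chi_y\le0$ and $y|\chi_y|\le2p\chi$. Two integrations by parts, together with $yva-\frac12v^2\le\frac12y^2a^2$, give
$$
\int y\chi\,va_y\,dy=-\int y\chi a^2\,dy+\int|\chi_y|\Big(yva-\frac{v^2}2\Big)dy\le(p-1)\int y\chi a^2\,dy .
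$$
No sign condition on $a$ is needed. Multiplying (20) by $\varphi_R$ and integrating in $(t,y)$, we obtain
$$
\varepsilon\int y\chi a_0\,dy+\frac1{2d}\iint\varphi_Ra^2\le\iint\big|(\partial_t+\partial_y^2-\kappa)\varphi_R\big|\,|a| .\tag{21}
$$

Since $|\chi_y|\le Cy\chi/R$, $|\chi_{yy}|\le C\chi/R$ and $\kappa R\le1$,
$$\big|(\partial_t+\partial_y^2-\kappa)\varphi_R\big|\le CR^{-1}y\chi\,(1-t/R)_+ .$$
Define
$$J(R)=\iint\varphi_R\,a^2\,(t/R)^{1/2}\,dy\,dt.$$
We have $\int_0^\infty y\chi\,dy=d\cdot R$ and $\int_0^R(R/t)^{1/2}dt=2R$. By the Cauchy–Schwarz inequality, the right side of (21) is at most $CJ(R)^{1/2}$.

**A differential inequality in $R$.** Put $Y(R)=\int_0^RJ(r)\,dr/r$. We have $\varphi_r\le\varphi_R$ for $r\le R$, and $\int_t^\infty(t/r)^{1/2}\,dr/r=2$. Fubini's theorem therefore gives
$$Y(R)\le2\iint\varphi_Ra^2 .$$
By dominated convergence, there is $R_0=R_0(g,d)\ge1$ such that $\int y\chi a_0\ge\frac12\int ya_0>0$ for all $R\ge R_0$. Hence (21) yields
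$$(\varepsilon+Y(R))^2\le CJ(R)=CR\,Y'(R)\qquad\text{for }R_0<R<R_1 .$$
If $R_1>R_0$, divide by $R(\varepsilon+Y)^2$ and integrate to get $\log(R_1/R_0)\le C/\varepsilon$. In either case $R_1\le R_0e^{C/\varepsilon}$. Since $\varepsilon\le1$, the theorem follows after enlarging $C$. ∎

## References

[AWXY] R. Alexandre, Y.-G. Wang, C.-J. Xu, T. Yang, *Well-posedness of the Prandtl equation in Sobolev spaces*, J. Amer. Math. Soc. 28 (2015).

[CRWZ] D. Chen, S. Ren, Y. Wang, Z. Zhang, *Global well-posedness of the 2-D magnetic Prandtl model in the Prandtl–Hartmann regime*, Asymptot. Anal. 120 (2020).

[DG] H. Dietert, D. Gérard-Varet, *Well-posedness of the Prandtl equations without any structural assumption*, Ann. PDE 5 (2019).

[EE] W. E, B. Engquist, *Blowup of solutions of the unsteady Prandtl's equation*, Comm. Pure Appl. Math. 50 (1997).

[GLY] J. Gao, M. Li, Z. Yao, *Higher regularity and asymptotic behavior of 2D magnetic Prandtl model in the Prandtl–Hartmann regime*, arXiv:2111.04016.

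[GP] D. Gérard-Varet, M. Prestipino, *Formal derivation and stability analysis of boundary layer models in MHD*, arXiv:1612.02641.

[IS] M. Ikeda, M. Sobajima, *Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method*, Nonlinear Anal. 182 (2019).

[IV] M. Ignatova, V. Vicol, *Almost global existence for the Prandtl boundary layer equations*, arXiv:1502.04319.

[KVW] I. Kukavica, V. Vicol, F. Wang, *The van Dommelen and Shen singularity in the Prandtl equations*, arXiv:1512.07358.

[LMY] W.-X. Li, N. Masmoudi, T. Yang, *Well-posedness in Gevrey function space for 3D Prandtl equations without structural assumption*, Comm. Pure Appl. Math. 75 (2022).

[LWY] C.-J. Liu, Y.-G. Wang, T. Yang, *On the ill-posedness of the Prandtl equations in three-dimensional space*, Arch. Ration. Mech. Anal. 220 (2016).

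[LXY] W.-X. Li, R. Xu, T. Yang, *Global well-posedness of a Prandtl model from MHD in Gevrey function spaces*, arXiv:2208.06078.

[LZ] X. Lin, T. Zhang, *Almost global existence for the 3D Prandtl boundary layer equations*, Acta Appl. Math. 169 (2020).

[PX] X. Pan, C.-J. Xu, *Long-time existence of Gevrey-2 solutions to the 3D Prandtl boundary layer equations*, arXiv:2212.02113.

[PZ] M. Paicu, P. Zhang, *Global existence and decay of solutions to Prandtl system with small analytic data*, arXiv:1911.03690.

[WWZ] C. Wang, Y. Wang, P. Zhang, *On the global small solution of 2-D Prandtl system with initial data in the optimal Gevrey class*, arXiv:2103.00681.

[XY] F. Xie, T. Yang, *Global-in-time stability of 2D MHD boundary layer in the Prandtl–Hartmann regime*, arXiv:1802.10494.
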